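\documentclass[a4paper, leqno, 10pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{Multipliers from Hardy--Orlicz spaces to $\ell^q$: the full range}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We characterise the coefficient multipliers from the Hardy--Orlicz space $H^\Psi$ to $\ell^q$ for every $0<q\le\infty$ and every $\Psi$ for which $\Psi(t)/t$ is non-increasing. No lower type is assumed, so the spaces range from $H^1$ to the Smirnov class. This extends a theorem of Bakas, Pott, Rodr\'iguez-L\'opez and Sola, which requires lower type $p>1/2$ and $1\le q\le2$. The proof rests on a decomposition of $H^\Psi$-functions into $H^1$-functions vanishing to high order at the origin, which also identifies the dual space.
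\end{abstract}

\maketitle

\section{Introduction}

A standard way of measuring the Taylor coefficients $\widehat f(n)$ of the functions in a space $X$ on the unit disc $\D$ is to ask which weights make them summable. A complex sequence $\lambda=\{\lambda_n\}_{n\ge0}$ is a \emph{multiplier from $X$ to $\ell^q$} if $\lambda\widehat f\in\ell^q$ for all $f\in X$. For Hardy spaces the known descriptions of multipliers involve sums over blocks of frequencies, while for the Smirnov class $\mathcal N^+$ they involve exponential decay. In this paper we solve the problem on the whole Hardy--Orlicz scale joining these two situations.

We call $\Psi:[0,\infty)\to[0,\infty)$ a \emph{gauge} if it is continuous and non-decreasing, $\Psi(0)=0$, $\Psi(1)=1$, and $\Psi(t)/t$ is non-increasing. The associated Hardy--Orlicz space is
\[
H^\Psi:=\Big\{f\in\mathcal N^+: I(f):=\int_\T\Psi(|f|)<\infty\Big\}.
\]
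A gauge is \emph{subharmonic} if $x\mapsto\Psi(e^x)$ is convex. This is the customary assumption in the theory of these spaces, and Proposition \ref{convex} will remove it from the multiplier problem. A \emph{growth function} is a strictly increasing gauge of some lower type $p>0$, meaning that $\Psi(st)\le Cs^p\Psi(t)$ for $s\le1$. Every growth function is equivalent to a subharmonic gauge.

\subsection*{Multiplier theorems}
Given $\lambda$ and $q$, put $1/r:=\max\{1/q-1/2,0\}$ and
\[
\Lambda_q(N):=\Bigg(\sum_{k=1}^\infty\Big(\sum_{n=kN}^{(k+1)N-1}|\lambda_n|^q\Big)^{r/q}\Bigg)^{1/r},\qquad N\in\N,
\]
with the usual changes for infinite exponents. The multipliers from $H^1$ to $\ell^2$ are the sequences with $\sup_N\Lambda_2(N)<\infty$, by work of Hardy--Littlewood and Stein--Zygmund; see \cite[Chapter 6]{D}. The same statement for $q=1$ is a theorem of C. Fefferman; see Sledd and Stegenga \cite{SS}. For $H^p$ with $p<1$, the problem was solved by Duren and Shields \cite{DS} when $q\ge p$, and by Jevti\'c and Pavlovi\'c \cite{JP} when $q<p$.

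Bakas, Pott, Rodr\'iguez-L\'opez and Sola \cite[Theorem 2]{BPRS} proved that, for growth functions of lower type $p>1/2$ and for $1\le q\le2$, the multipliers from $H^\Psi$ to $\ell^q$ are characterised by\footnote{In the arXiv version the exponent $r=2q/(2-q)$ is printed as $2/(2-q)$. Lacunary sequences show that the former is the correct one.}
\begin{equation}\label{old}
\sup_{N\in\N}\frac{\Psi^{-1}(N)}{N}\,\Lambda_q(N)<\infty.
\end{equation}
Their Theorem 1 covers $1\le q<\infty$ when, in addition, $\Psi$ has upper type less than one. At the other end of the scale, Yanagihara \cite{Y} found the multipliers and the dual of $\mathcal N^+$. Analogous results hold for the Privalov classes (see \cite{MP}), and Masty\l o and Stani\'ow \cite{MS} treated a special family of Nevanlinna-type spaces.

Without a lower type, $\Psi^{-1}(N)/N$ is no longer the right weight. For a subharmonic gauge $\Psi$, define a non-decreasing function $G:[0,\infty)\to[1,\infty)$ by
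\begin{equation}\label{G}
G(\Theta(t))=\frac{t}{\Psi(t)},\qquad\text{where}\quad
\Theta(t):=\Bigg(\int_1^t\sqrt{\frac{\Psi'(s)}{s}}\dd s\Bigg)^2,\quad t\ge1.
\end{equation}

\begin{thm}\label{big}
Let $\Psi$ be a subharmonic gauge and let $1\le q\le\infty$. The following are equivalent:
\begin{enumerate}
\item $\lambda$ is a multiplier from $H^\Psi$ to $\ell^q$;
\item for some $\eps>0$,
\[
A_\eps:=\sup_{N\in\N}G(\eps N)\,\Lambda_q(N)<\infty.
\]
\end{enumerate}
If $q\ge2$, they are also equivalent to
\begin{enumerate}\setcounter{enumi}{2}
\item $\sup_{j\ge0}G(\eps2^j)\,\|\lambda\chi_{[2^j,2^{j+1})}\|_{\ell^q}<\infty$ for some $\eps>0$.
\end{enumerate}
\end{thm}

When $q<1$, different block lengths interact. For $2^j\le n$, let $Q_j(n)$ be the interval $[k2^j,(k+1)2^j)$, $k\in\N$, that contains $n$.

\begin{thm}\label{small}
Let $\Psi$ be a subharmonic gauge and let $0<q<1$. The following are equivalent:
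\begin{enumerate}
\item $\lambda$ is a multiplier from $H^\Psi$ to $\ell^q$;
\item for some $\eps>0$,
\[
B_\eps:=\sup_{\substack{t_j\ge0\\ \sum t_j\le\eps}}\ \sum_{n=1}^\infty|\lambda_n|^q
\Bigg(\sum_{1\le 2^j\le n}t_j\,G(2^jt_j)^2\sum_{m\in Q_j(n)}|\lambda_m|^q\Bigg)^{\frac q{2-q}}<\infty.
\]
\end{enumerate}
\end{thm}

If $\Psi$ is a growth function, of any lower type, both theorems hold with $\eps=1$ and with $\Psi^{-1}(1+u)/(1+u)$ in place of $G(u)$. The multiplier norm, taken with respect to the Luxemburg quasi-norm, is then comparable to $|\lambda_0|+A_1$, respectively $|\lambda_0|+B_1^{1/r}$. In particular, \eqref{old} is the correct condition for all $p>0$ and all $q\ge1$.

If $\Psi(t)=(1+a^{-1}\log t)^a$ for $t\ge1$, where $a\ge1$, then $\log G(u)\approx u^{1/(a+1)}$ for large $u$. We recover the condition $\lambda_n=O(\exp(-cn^{1/(a+1)}))$ for the Smirnov and Privalov classes. An intermediate example is $\Psi(t)=C\exp(\log^\beta t)$ for large $t$, with $0<\beta<1$, where $\Theta(t)\approx\Psi(t)\log^{1-\beta}t$.

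The next result extends the two theorems to all gauges.

\begin{proposition}\label{convex}
Let $\Psi$ be a gauge, and let $\varphi_*$ be the greatest convex minorant of $x\mapsto\Psi(e^x)+\log(1+e^x)$. Then $\Psi_*(t):=\varphi_*(\log t)/\varphi_*(0)$ is a subharmonic gauge, and $H^\Psi$ and $H^{\Psi_*}$ have the same multipliers to $\ell^q$ for every $0<q\le\infty$.
\end{proposition}

We do not have a closed formula for the supremum in Theorem \ref{small} in general; Remark \ref{sup} shows what it encodes already for $H^1$. It can be eliminated in two cases, which together cover all the functions $t^p/\log^\beta(e+t)$ with $0<p\le1$ and $\beta\ge0$.

\begin{corollary}\label{upper}
Let $\Psi$ be a subharmonic gauge of upper type $p<1$, that is, $\Psi(st)\le Cs^p\Psi(t)$ for $s,t\ge1$. Let $0<q<\infty$ and $\mu_j:=\sum_{2^j\le n<2^{j+1}}|\lambda_n|^q$. Then $\lambda$ is a multiplier from $H^\Psi$ to $\ell^q$ if, and only if,
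\begin{equation}\label{closed}
\sum_{j=0}^\infty\ \max_{0\le t\le\eps}\big(\mu_j\,t^qG(2^jt)^q-Mt\big)<\infty\quad\text{for some }\eps,M>0.
\end{equation}
For $q\ge1$ this is equivalent to condition {\rm(3)} of Theorem \ref{big}.
\end{corollary}

\begin{corollary}\label{log}
Let $\Psi$ be a growth function with $\Psi(t)\approx t/\log^\beta(e+t)$, $\beta\ge0$, and let $0<q<1$. The multipliers from $H^\Psi$ to $\ell^q$ are exactly the products of a sequence in $\ell^{q/(1-q)}$ and a sequence satisfying $\sup_N\Lambda_1(N)\log^\beta(e+N)<\infty$.
\end{corollary}

\subsection*{Hardy--Littlewood and Paley-type inequalities}
Since $G$ is non-decreasing, the cases $q=1$ and $q=2$ of Theorem \ref{big} show that, for every subharmonic gauge, every $f\in H^\Psi$ and every $\eps>0$,
\[
\sum_{n=1}^\infty\frac{|\widehat f(n)|}{n\,G(\eps n)}<\infty
\qquad\text{and}\qquad
\sum_{j=0}^\infty\frac{|\widehat f(2^j)|^2}{G(\eps2^j)^2}<\infty.
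\]
For lower type $p>1/2$ these are \cite[Corollaries 3 and 4]{BPRS}.

\subsection*{Dual spaces}
The function $G$ governs all operators with values in a Banach space.

\begin{thm}\label{dual}
Let $\Psi$ be a subharmonic gauge and let $T$ be a bounded linear operator from $H^1$ to a Banach space. Then $T$ extends continuously to $H^\Psi$ if, and only if,
\[
\sup_{N\in\N_0}G(\eps N)\,\big\|T|_{z^NH^1}\big\|<\infty\quad\text{for some }\eps>0.
\]
In particular, $(H^\Psi)^*$ consists of those $b\in BMOA$ whose distance in $BMOA$ to the polynomials of degree less than $N$ is $O(1/G(\eps N))$ for some $\eps>0$.
\end{thm}

This gives one description of the dual spaces found in \cite{DRS}, \cite{J}, \cite{Y} and \cite{MS}.

\subsection*{Organisation of the paper}
Section \ref{background} collects preliminary facts. Section \ref{tools} contains the two main ingredients, a decomposition of $H^\Psi$ and a family of test functions. Theorems \ref{big} and \ref{small} are proved in Section \ref{proofs}, and the remaining statements in Section \ref{rest}.

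\section{Notation and Background}\label{background}

We write $\N=\{1,2,\dots\}$ and $\N_0=\N\cup\{0\}$. Lebesgue measure $|\cdot|$ on $\T$ is normalised, and $\|\cdot\|_p$ is the norm of $L^p(\T)$. Unless otherwise stated, $\Psi$ is a subharmonic gauge and constants depend only on $\Psi$ and $q$.

\subsection{Gauges and growth functions}\label{gauges}
Every gauge is subadditive, satisfies $\Psi(t)\ge t$ for $t\le1$, and obeys
\begin{equation}\label{tangent}
\Psi(t)\le\Psi(a)+t\,\Psi(a)/a,\qquad t\ge0,\ a>0.
\end{equation}
Put $\varphi(x):=\Psi(e^x)$. Its right derivative $\varphi'$ is non-decreasing, and $0<\varphi'\le\varphi$. For $x\ge0$ let
\[
\vartheta(x):=\int_0^x\sqrt{\varphi'},\qquad\gamma(x):=x-\log\varphi(x).
\]
Then $\vartheta$ is an increasing bijection of $[0,\infty)$, $\gamma(0)=0$, and $\gamma'=1-\varphi'/\varphi\in[0,1]$. Definition \eqref{G} reads
\[
G(\vartheta(x)^2)=e^{\gamma(x)}.
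\]
Let $\kappa:=1-1/\varphi(1)\in(0,1)$. Since $\varphi'$ is monotone,
\begin{equation}\label{F1}
\kappa\varphi(x)\le\varphi(x)-1\le\sqrt{\varphi'(x)}\,\vartheta(x),\qquad x\ge1.
\end{equation}
Likewise $\varphi(x')-\varphi(x)\ge\sqrt{\varphi'(x)}\,(\vartheta(x')-\vartheta(x))$ for $x'\ge x$, and therefore
\begin{equation}\label{F2}
x\ge1,\quad\vartheta(x')\ge2\vartheta(x)\quad\Longrightarrow\quad\varphi(x')\ge(1+\kappa)\varphi(x).
\end{equation}

A growth function $\Psi$ is equivalent to $\int_0^t\Psi(s)s^{-1}\dd s$, which after normalisation is a subharmonic gauge with $\varphi'\approx\varphi$. For this gauge $\vartheta\approx\sqrt\varphi-1$, so $1+\vartheta^2\approx\varphi$. The lower type makes $\Psi^{-1}$ doubling, and hence
\begin{equation}\label{growth}
G(u)\approx\Psi^{-1}(1+u)/(1+u),\qquad G(2u)\lesssim G(u).
\end{equation}

\subsection{Hardy--Orlicz spaces}\label{spaces}
The class $\mathcal N^+$ is an $F$-space under the metric $\int_\T\log(1+|f-g|)$, with continuous coefficient functionals \cite{Y}. Let $\Psi$ be any gauge with $\log(1+t)\lesssim\Psi(t)$; subharmonic gauges have this property. By Fatou's lemma, $H^\Psi$ is an $F$-space under the metric $I(f-g)$. Multiplying $f$ by outer functions of modulus $\min\{1,n/|f|\}$ shows that bounded functions are dense, and so are polynomials. By the closed graph theorem, $\lambda$ is a multiplier to $\ell^q$ if, and only if,
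\[
P(\delta):=\sup\{\|\lambda\widehat f\|_{\ell^q}:f\in H^\Psi,\ I(f)\le\delta\}
\]
is finite for some $\delta>0$. For growth functions, $H^\Psi$ coincides with the space defined in \cite{BPRS} through integral means (see \cite[\S3.4]{R}), and $P(\delta)$ is comparable to the multiplier norm for each fixed $\delta$.

\subsection{Atomic decomposition of $H^1$}
For $j\in\N_0$ let $\cD_j$ be the family of intervals $[k2^j,(k+1)2^j)\cap\N$ with $k\ge1$. We use the convex sets of sequences
\[
\cB_j:=\Big\{\sum_{Q\in\cD_j}\alpha_Q\chi_Q:\ \alpha_Q\ge0,\ \sum_Q\alpha_Q^2\le1\Big\}.
\]
The following lemma is a form of the standard proof of Fefferman's theorem; compare \cite{SS}.

\begin{lemma}\label{H1}
Let $N\in\N_0$ and $f\in z^NH^1$. There are $x_j\ge0$ and $b_j\in\cB_j$ such that
\[
|\widehat f|\le\sum_{j:\,2^{j+1}>N}x_jb_j\quad\text{on }\N,\qquad\sum_jx_j\lesssim\|f\|_1.
\]
\end{lemma}

\begin{proof}
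Let first $N=0$. We have $f=\widehat f(0)+\sum\eta_la_l$ with $\sum|\eta_l|\lesssim\|f\|_1$, where each $a_l$ has mean zero, is supported in an arc $J_l$, and is bounded by $1/|J_l|$ \cite{CW}. So it suffices to treat one such atom $a$. Rotations do not change $|\widehat a|$, and we may regard $a$ as a function on $\R$ supported in $|\theta|\le2^{-j-1}$, with $\int|a|\le1$ and $\int|a|^2\le2^{j+1}$. Let $F(\xi):=\int a(\theta)e^{-2\pi i\xi\theta}\dd\theta$. By the fundamental theorem of calculus and Plancherel's theorem,
\[
\sum_{k\ge1}\ \max_{[k2^j,(k+1)2^j]}|F|^2\le2^{1-j}\int_\R|F|^2+2^{1+j}\int_\R|F'|^2\lesssim1.
\]
This deals with $n\ge2^j$. For $2^l\le n<2^{l+1}$ with $l<j$, cancellation gives $|F(n)|\lesssim2^{l-j}$, and $\chi_{[2^l,2^{l+1})}\in\cB_l$.

Now let $2^J\le N<2^{J+1}$. Only $n\ge2^J$ matter. On this range, each $b\in\cB_j$ with $j<J$ is dominated by $\sum_{Q\in\cD_J}(\max_Qb)\chi_Q\in\cB_J$.
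\end{proof}

\section{A decomposition and a family of test functions}\label{tools}

\subsection{The decomposition}
The sufficiency of all our conditions comes from the following result.

\begin{proposition}\label{dec}
There are $\delta_0,C>0$ with the following property. If $f\in H^\Psi$ and $I(f)\le\delta\le\delta_0$, then there exist $N_k,i_k\in\N_0$, $\sigma_k\ge0$ and $f_k\in z^{N_k}H^1$ such that $N_k\to\infty$, $f=\sum_{k\ge0}f_k$ coefficientwise, and
\[
\|f_k\|_1\le C2^{-i_k}\sigma_k\,G(\sigma_kN_k),\qquad\sum_{k:\,i_k=i}\sigma_k\le C\delta\quad\text{for every }i\in\N_0.
\]
If $f$ is bounded, only finitely many $f_k$ are non-zero.
\end{proposition}

The $f_k$ will be differences of $H^1$-functions that share many Taylor coefficients with $f$. For real $N\ge0$ let
\[
E_N(f):=\inf\{\|h\|_1:h\in H^1,\ \widehat h(n)=\widehat f(n)\text{ for }0\le n\le N\}.
\]
The classical duality for this extremal problem gives
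\begin{equation}\label{CF}
E_N(f)\le e^{Ny}\,\|f(e^{-y}\,\cdot)\|_1,\qquad y>0.
\end{equation}
Indeed, let $n=\lfloor N\rfloor$. The annihilator of $z^{n+1}H^1$ in $L^\infty$ is $z^{-n}H^\infty$. Hence $E_N(f)$ is the supremum of $|\widehat{fu}(n)|$ over the unit ball of $H^\infty$, and Cauchy's estimate applies.

In the rest of this subsection $f\ne0$, $v:=\log^+|f|$ on $\T$, and $D(x):=|\{v>x\}|$. Note that
\begin{equation}\label{basic}
|f|\le\Psi(|f|)\,e^{\gamma(v)},\qquad D(0)\le I(f),\qquad\int_0^\infty\varphi'D\le I(f).
\end{equation}

\begin{lemma}\label{approx}
There is $c>0$ with the following property. Let $I(f)\le1/4$, $1\le X'<X$ and $\vartheta(X)\ge2\vartheta(X')$. Put
\[
S:=\int_{\{v\le X\}}\Psi(|f|)\,e^{(\gamma(v)-\gamma(X))/2}+\varphi(X)D(X)+\int_{X'}^X\varphi'D+\varphi'(X)\int_X^\infty D.
\]
If $S\le c$, then $E_N(f)<2Se^{\gamma(X)}$ for $N=c\,\vartheta(X)^2/S$.
\end{lemma}

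\begin{proof}
Since $f\neq0$, we have $S>0$. Set
\[
A:=\frac{3024}{\kappa^2},\qquad c:=\frac1{1008A},\qquad y:=\frac{AS}{\varphi(X)},\qquad R:=\frac{\vartheta(X)^2}{\varphi(X)}.
\]
Then $y\le1/4$ and $Ny=R/1008$. Let $O$ be an outer function with
\[
\log|O|=(v-X)^+-\tfrac12\big(\gamma(X)-\gamma(v)\big)^+\quad\text{on }\T.
\]
On $\{v>X\}$ we have $|f/O|=e^X=\varphi(X)e^{\gamma(X)}$. On $\{v\le X\}$, \eqref{basic} gives $|f/O|\le\Psi(|f|)e^{(\gamma(v)+\gamma(X))/2}$. By Smirnov's theorem, $f/O\in H^1$ with norm at most $Se^{\gamma(X)}$. In view of \eqref{CF}, it suffices to prove
\begin{equation}\label{goal}
\log|O(z)|\le\tfrac1{21}-Ny\qquad\text{for }|z|=e^{-y}.
\end{equation}

Let $\omega$ be harmonic measure at such a point $z$. Then
\begin{equation}\label{layer}
\log|O(z)|=\int_X^\infty\omega\{v>x\}\dd x-\frac12\int_0^X\omega\{v\le x\}\,\gamma'(x)\dd x.
\end{equation}
At angular distance $\theta$ from $z/|z|$, the density of $\omega$ is $\sinh y/(\cosh y-\cos\theta)$. This is at most $3/y$. So, by \eqref{F1}, the first integral in \eqref{layer} is at most
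\[
\frac{3S}{y\varphi'(X)}=\frac{3\varphi(X)}{A\varphi'(X)}\le\frac{3R}{A\kappa^2}=\frac R{1008}.
\]

For the second integral, let $d:=y+D(x)\le1/2$. The arc of measure $2d$ centred at $z/|z|$ meets $\{v\le x\}$ in measure at least $d$. On this arc the density is at least $y/(y^2+2\pi^2d^2)\ge y/(21d^2)$. Hence, for $0\le x\le X$,
\[
\omega\{v\le x\}\ge\frac{y}{21\widetilde D(x)},\qquad\text{where}\quad\widetilde D(x):=D(x)+y\sqrt{\varphi(X)/\varphi(x)}.
\]
We have
\[
\int_{X'}^X\varphi'\widetilde D\le S+2y\varphi(X)\le3y\varphi(X),\qquad
\int_{X'}^X\frac{y\varphi'}{\varphi\widetilde D}\le\int_{X'}^X\frac{\varphi'}{\sqrt{\varphi(X)\varphi}}\le2.
\]
As $\gamma'=1-\varphi'/\varphi$, the Cauchy--Schwarz inequality yields
\[
\int_{X'}^X\frac{y\gamma'}{\widetilde D}\ge\frac{y\,(\vartheta(X)-\vartheta(X'))^2}{\int_{X'}^X\varphi'\widetilde D}-2\ge\frac R{12}-2.
\]
Thus $\log|O(z)|\le R/1008-R/504+1/21$, which is \eqref{goal}.
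\end{proof}

\begin{proof}[Proof of Proposition \ref{dec}]
We always take $N_0=i_0=0$ and $\sigma_0=\delta$. If $\gamma$ is bounded, then $\|f\|_1\lesssim\delta$ by \eqref{basic}, and the single term $f_0=f$ suffices. Assume that $\gamma$ is unbounded.

\emph{Step 1: levels.} Let $X_0=1$, and let $X_{k+1}$ be the least $X$ with $\vartheta(X)\ge2\vartheta(X_k)$ and $\gamma(X)\ge\gamma(X_k)+1$. By \eqref{F2}, $\varphi(X_k)$ grows at least geometrically. Define $Z_k$ and $Y_k$ by $\vartheta(Z_k)=2\vartheta(X_k)$ and $\vartheta(Y_k)=4\vartheta(X_k)$. Then
\[
Y_k\le X_{k+2},\qquad\gamma(X_{k+1})\le\gamma(Z_k)+1.
\]
For $k\ge1$, let $i_k$ be the least $i\in\N_0$ with $\varphi(X_k)\le2^{i+1}\varphi'(Y_k)$. We claim that
\begin{gather}
\varphi'(X_k)\le2^{-i_k}\varphi(X_k)\le2\varphi'(X_{k+2}),\label{sandwich}\\
e^{\gamma(X_{k+1})}\lesssim2^{-i_k}e^{\gamma(Y_k)}=2^{-i_k}G\big(16\vartheta(X_k)^2\big).\label{gain}
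\end{gather}
Both are clear if $i_k=0$, because $\varphi'\le\varphi$. If $i_k\ge1$, minimality gives $\varphi'\le2^{-i_k}\varphi(X_k)$ on $[X_k,Y_k]$. This proves \eqref{sandwich} and shows that $\gamma'\ge1/2$ on that interval. By \eqref{F2}, $\varphi(Y_k)-\varphi(Z_k)\ge\kappa\varphi(X_k)$, so $Y_k-Z_k\ge\kappa2^{i_k}$. Hence $\gamma(Y_k)\ge\gamma(Z_k)+\kappa2^{i_k-1}$, and \eqref{gain} follows.

\emph{Step 2: summability.} For $k\ge1$ let $S_k$ be the quantity $S$ of Lemma \ref{approx} with $(X',X)=(X_{k-1},X_k)$. We claim that, uniformly in $i$,
\begin{equation}\label{sum}
\sum_{k\ge1:\,i_k=i}(S_k+S_{k+1})\lesssim I(f).
\end{equation}
The first three terms of $S_k$ have sum $O(I(f))$ even over all $k$. This follows from \eqref{basic} and the pointwise bounds
\[
\sum_{k:\,X_k\ge v}e^{(\gamma(v)-\gamma(X_k))/2}\le3,\qquad\sum_{k:\,X_k<v}\varphi(X_k)\lesssim\Psi(|f|).
\]
For the fourth term, fix $x$ and let $k_1<\dots<k_n$ be the indices $k\ge1$ with $i_k=i$ and $X_k\le x$. By Fubini's theorem and \eqref{basic}, it suffices to show
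\[
\sum_{a=1}^n\ \sum_{l\in\{k_a,k_a+1\}:\,X_l\le x}\varphi'(X_l)\lesssim\varphi'(x).
\]
The last three values of $a$ contribute at most $6\varphi'(x)$. For $a\le n-3$ we have $l\le k_{a+1}$, so $\varphi'(X_l)\le2^{-i}\varphi(X_{k_{a+1}})$ by \eqref{sandwich}. These bounds grow geometrically. Their sum is therefore at most a constant times
\[
2^{-i}\varphi(X_{k_{n-2}})\le2\varphi'(X_{k_n})\le2\varphi'(x).
\]
This proves \eqref{sum}.

\emph{Step 3: telescoping.} If $\delta_0$ is small, \eqref{sum} allows us to apply Lemma \ref{approx} for every $k\ge1$. We obtain $h_k\in H^1$ with
\[
\|h_k\|_1\le2S_ke^{\gamma(X_k)},\qquad\widehat{h_k}(n)=\widehat f(n)\quad\text{for }n\le c\,\vartheta(X_k)^2/S_k.
\]
If $|f|\le e^{X_k}$ on $\T$, then $\|f\|_1\le S_ke^{\gamma(X_k)}$ by \eqref{basic}, and we choose $h_k=f$. Put $f_0:=h_1$, so that $\|f_0\|_1\lesssim\delta$. For $k\ge1$ put
\[
f_k:=h_{k+1}-h_k,\qquad\sigma_k:=\frac{16}c(S_k+S_{k+1}),\qquad N_k:=\Big\lfloor\frac{16\vartheta(X_k)^2}{\sigma_k}\Big\rfloor+1.
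\]
Then $f_k\in z^{N_k}H^1$. The $\sigma_k$ are bounded, so $N_k\to\infty$ and $f=\sum f_k$. The two required estimates follow from \eqref{gain} and \eqref{sum}.
\end{proof}

\subsection{Test functions}
For the necessity we use exponentials of Cauchy kernels, as in Yanagihara's work \cite{Y}, superposed over a range of scales dictated by $\Psi$. Let
\[
K_N(z):=N^{-1}(1+z+\dots+z^{2N-1})^2,\qquad\text{so that }\|K_N\|_1=2.
\]

\begin{lemma}\label{peak}
For $N\in\N$ and $t>0$ there is a function $W=W_{N,t}$, holomorphic near $\overline\D$ and with non-negative Taylor coefficients, such that
\begin{enumerate}
\item $\widehat{WK_N}(n)\ge G(tN)/6$ for $N\le n<2N$;
\item $\int_{\{|W|>1\}}\Psi(|Wh|)\le Ct+\|h\|_1$ for all $h\in L^1(\T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\widehat{K_N}(n)\ge1/2$ for $N/2\le n<2N$, part (1) will follow from
\begin{equation}\label{mass}
\sum_{n\le N/2}\widehat W(n)\ge G(tN)/3.
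\end{equation}
Define $X$ by $\vartheta(X)^2=tN$. If $X\le1$, then $G(tN)\le e$ and we take $W=1$. Otherwise put
\[
d(x):=\frac{8t}{\vartheta(X)\sqrt{\varphi'(x)}},\qquad
W(z):=\exp\int_0^X\Big(\frac{2d(x)}{d(x)+1-z}-1\Big)\gamma'(x)\dd x.
\]
The non-constant coefficients of the exponent are non-negative, so $\widehat W\ge0$. Moreover,
\[
W(1)=e^{\gamma(X)}=G(tN),\qquad\frac{W'(1)}{W(1)}=2\int_0^X\frac{\gamma'}d\le\frac{\vartheta(X)^2}{4t}=\frac N4.
\]
Hence $\sum_{n>N/2}\widehat W(n)\le2W'(1)/N\le W(1)/2$, which proves \eqref{mass}.

Let $z\in\T$. As $d$ is non-increasing, the set $\{x\in(0,X):|1-z|<2d(x)\}$ is an initial interval; call its length $\xi(z)$. Then $|\{\xi>x\}|\le d(x)$. The bracket in the definition of $W$ has real part at most $1$, and at most $0$ if $|1-z|\ge2d(x)$. Thus $|W|\le e^{\gamma(\xi)}$. By \eqref{tangent} with $a=e^\xi$, we get $\Psi(|Wh|)\le\varphi(\xi)+|h|$. Finally, $\{|W|>1\}\subset\{\xi>0\}$ and
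\[
\int_{\{\xi>0\}}\varphi(\xi)\le d(0)+\int_0^X\varphi'd\le\frac{8t}{\varphi'(0)}+8t.\qedhere
\]
\end{proof}

Consider finitely many $W_j=W_{N_j,t_j}$ and $h_j\in H^1$ with $\sum\|h_j\|_1\le\eta$. We have $|\sum W_jh_j|\le\sum|h_j|+\sum|W_jh_j|\chi_{\{|W_j|>1\}}$. Subadditivity, \eqref{tangent} with $a=\eta$, and part (2) of the lemma give
\begin{equation}\label{cost}
I\Big(\sum_jW_jh_j\Big)\le2\Psi(\eta)+\eta+C\sum_jt_j.
\end{equation}

\section{Proofs of Theorems \ref{big} and \ref{small}}\label{proofs}

We first reduce both theorems to a problem about sequences. Let
\[
\cA_\eps:=\Big\{\sum_{j\ge0}t_jG(2^jt_j)\,b_j:\ b_j\in\cB_j,\ t_j\ge0,\ \sum_jt_j\le\eps\Big\},\qquad
L(\eps):=\sup_{a\in\cA_\eps}\|\lambda a\|_{\ell^q}.
\]

\begin{proposition}\label{model}
Let $0<q\le\infty$.
\begin{enumerate}
\item For each $\delta>0$ there is $\eps>0$ such that $L(\eps)\le6P(\delta)$ for all $\lambda$.
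\item For each $\eps>0$ there is $\delta>0$ such that $P(\delta)\lesssim|\lambda_0|+L(\eps)$ for all $\lambda$.
\end{enumerate}
Thus $\lambda$ is a multiplier from $H^\Psi$ to $\ell^q$ if, and only if, $L(\eps)<\infty$ for some $\eps>0$.
\end{proposition}

\begin{proof}
(1) By monotone convergence, it suffices to consider $a\in\cA_\eps$ with finitely many $t_j\ne0$. Let $\alpha_{j,k}$ be the value of $b_j$ on $[k2^j,(k+1)2^j)$, and put
\[
g_j(z):=K_{2^j}(z)\sum_{k\ge1}\alpha_{j,k}z^{(k-1)2^j},\qquad F:=\sum_{j:\,t_j>0}t_jW_{2^j,t_j}\,g_j.
\]
With $N=2^j$, we can write
\[
Ng_j=(1+z^N)\cdot\sum_{n<2N}z^n\cdot\sum_{k\ge1}\sum_{n<N}\alpha_{j,k}z^{(k-1)N+n}.
\]
The last two factors have $L^2$-norms at most $\sqrt{2N}$ and $\sqrt N$, so $\|g_j\|_1\le3$. By \eqref{cost}, $I(F)\le2\Psi(3\eps)+C\eps\le\delta$ for small $\eps$. All coefficients involved are non-negative, so Lemma \ref{peak}(1) gives $a\le6\widehat F$.

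(2) Let $I(f)\le\delta\le\delta_0$, and decompose $f$ as in Proposition \ref{dec}. Since $G(0)=1$, we have $|\widehat f(0)|\lesssim\sum_k2^{-i_k}\sigma_k\lesssim1$. By Lemma \ref{H1}, on $\N$,
\[
|\widehat{f_k}|\lesssim2^{-i_k}G(\sigma_kN_k)\sum_{j:\,2^{j+1}>N_k}x_{k,j}b_{k,j},\qquad b_{k,j}\in\cB_j,\quad\sum_jx_{k,j}\le\sigma_k.
\]
Fix $i$ and define
\[
t_j:=\sum_{k:\,i_k=i,\ N_k<2^{j+1}}\big(x_{k,j}+2^{-j}\sigma_kN_k\big).
\]
Then $\sum_jt_j\le5\sum_{i_k=i}\sigma_k\le\eps$ if $\delta$ is small. Also $\sigma_kN_k\le2^jt_j$ for each $k$ occurring in $t_j$. As $G$ is non-decreasing and $\cB_j$ is convex, there is $a^{(i)}\in\cA_\eps$ with $\sum_{i_k=i}|\widehat{f_k}|\lesssim2^{-i}a^{(i)}$. Hence $|\widehat f|\lesssim\sum_i2^{-i}a^{(i)}$ on $\N$. We conclude by the subadditivity of $\|\cdot\|_{\ell^q}^{\min\{1,q\}}$.
\end{proof}

\subsection{Proof of Theorem \ref{big}}
A diagonal operator from $\ell^2$ to $\ell^q$ has norm equal to the $\ell^r$-norm of its diagonal. Thus $\sup_{b\in\cB_j}\|\lambda b\|_{\ell^q}=\Lambda_q(2^j)$. Using the triangle inequality for the upper bound and a single $t_j=\eps$ for the lower bound, we get
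\[
L(\eps)=\eps\sup_{j\ge0}G(\eps2^j)\Lambda_q(2^j).
\]
Let $2^j\le N<2^{j+1}$. Each block $[kN,(k+1)N)$, $k\ge1$, is covered by three members of $\cD_j$, and each member of $\cD_j$ meets at most two blocks. So $\Lambda_q(N)\lesssim\Lambda_q(2^j)$, and
\begin{equation}\label{LA}
\eps A_{\eps/2}\lesssim L(\eps)\le\eps A_\eps.
\end{equation}
Proposition \ref{model} now shows that (1) and (2) are equivalent. If $q\ge2$, then $r=\infty$. The equivalence with (3) follows because $[2^j,2^{j+1})\in\cD_j$, while every member of $\cD_j$ lies in some $[2^l,2^{l+1})$ with $l\ge j$. \qed

\subsection{Proof of Theorem \ref{small}}
We show that
\begin{equation}\label{LB}
L(\eps)\le\sqrt\eps\,B_\eps^{1/r}\lesssim L(2\eps),
\end{equation}
which suffices by Proposition \ref{model}. For fixed $\{t_j\}$, the computation is an instance of Verbitsky's multiplier theorem for discrete Littlewood--Paley spaces \cite{V}; we give a direct proof.

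By monotone convergence we may assume that $\lambda$ is finitely supported. Let $s:=q/(2-q)\in(0,1)$, and let $\mu$ be the measure on $\N$ with masses $|\lambda_n|^q$. Given $t_j\ge0$ with $\sum t_j\le\eps$, put $\rho_Q:=\sqrt{t_j}\,G(2^jt_j)$ for $Q\in\cD_j$. The sums below run over those $Q\in\bigcup_j\cD_j$ with $\rho_Q\mu(Q)>0$. Set
\[
V:=\sum_Q\rho_Q^2\mu(Q)\chi_Q,\qquad E:=\int V^s\dd\mu,
\]
so that $B_\eps$ is the supremum of $E$.

An element of $\cA_\eps$ built from $\{t_j\}$ has, $\mu$-almost everywhere, the form $a=\sum\rho_Q\beta_Q\chi_Q$ with $\sum\beta_Q^2\le\eps$. By the Cauchy--Schwarz inequality, $a^2\le V\sum\beta_Q^2\chi_Q/\mu(Q)$. H\"older's inequality then gives $\int a^q\dd\mu\le E^{1-q/2}\eps^{q/2}$. This is the first half of \eqref{LB}.

For the second half, assume $E>0$ and put
\[
V_Q:=\sum_{Q'\supseteq Q}\rho_{Q'}^2\mu(Q'),\qquad\beta_Q:=(s\eps/E)^{1/2}\rho_Q\mu(Q)V_Q^{(s-1)/2}.
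\]
The intervals containing a given $n$ form a chain. Comparison with $\int_0^{V(n)}x^{s-1}\dd x$ therefore gives $\sum_{Q\ni n}\rho_Q^2\mu(Q)V_Q^{s-1}\le V(n)^s/s$. Integrating against $\mu$, we obtain $\sum\beta_Q^2\le\eps$. Let $u_j:=\sum_{Q\in\cD_j}\beta_Q^2$. Since
\[
\sqrt{t_ju_j}\,G(2^jt_j)\le(t_j+u_j)\,G\big(2^j(t_j+u_j)\big),
\]
the sequence $U:=\sum\rho_Q\beta_Q\chi_Q$ is dominated by an element of $\cA_{2\eps}$. On the other hand, $V_Q\le V$ on $Q$, so $U\ge(s\eps/E)^{1/2}V^{(s+1)/2}$. As $q(s+1)/2=s$, it follows that $L(2\eps)^q\ge(s\eps)^{q/2}E^{1-q/2}$. \qed

\medskip
The norm equivalences for growth functions stated in the introduction follow from Proposition \ref{model}, \eqref{LA} and \eqref{LB}. Indeed, by \eqref{growth}, a fixed change of $\eps$ alters $A_\eps$ and $B_\eps$ only by constant factors, and $|\lambda_0|$ is controlled by testing on constants.

\begin{rmk}\label{sup}
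Let $\Psi(t)=t$, $q<1$ and $s=q/(2-q)$. Assign arbitrary weights $w_J\ge0$ to the intervals $J=[a,b]$ of $\{1,\dots,M\}$. For a large integer $K$, choose distinct integers $m_J\in[2Kb,2Kb+K)$ and intervals $Q_J\in\cD_{2Ka}$ inside $[2^{m_J},2^{m_J+1})$. Let $\lambda$ be constant on each $Q_J$, with $\mu(Q_J)^{1+s}=w_J$, and zero elsewhere. Then
\[
B_1=\sup_{\sum t_j\le1}\sum_Jw_J\Big(\sum_{j\le m_J}t_j\min\{1,2^{j-2Ka}\}\Big)^s
\ \xrightarrow[K\to\infty]{}\ \max_{\substack{p_l\ge0\\ \sum p_l\le1}}\sum_Jw_J\Big(\sum_{l\in J}p_l\Big)^s,
\]
as one sees by letting $p_l$ be the sum of the $t_j$ over $[2Kl-K,2Kl+K)$. So every extremal problem of this form occurs. If only singletons carry weight, the maximum is $\|w\|_{\ell^{1/(1-s)}}$, whereas a single scale gives $\|w\|_{\ell^\infty}$. In particular, condition (2) of Theorem \ref{big} does not control the multiplier norm when $q<1$.
\end{rmk}

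\section{Theorem \ref{dual} and further consequences}\label{rest}

\subsection{Proof of Theorem \ref{dual}}
Suppose that the supremum is finite, and call it $M$. Let $f$ be a polynomial with $I(f)\le\delta$, where $\delta$ is so small that $\sigma_k\le\eps$ in Proposition \ref{dec}. The decomposition is then a finite sum, and
\[
\|Tf\|\le\sum_k\frac{M\|f_k\|_1}{G(\eps N_k)}\lesssim M\sum_k2^{-i_k}\sigma_k\lesssim M\delta.
\]
Hence $T$ extends continuously from the polynomials to $H^\Psi$. The extension agrees with $T$ on $H^1$, which is continuously embedded in $H^\Psi$ by \eqref{tangent}.

Conversely, suppose that $\|Tf\|\le1$ whenever $I(f)\le\delta$. For $N\in\N$ let $W=W_{N,\eps}$, and write $g_\zeta(z):=g(\overline\zeta z)$. If $\eps$ is small, independently of $N$, then \eqref{cost} and rotation invariance give
\[
\|T(W_\zeta h)\|\le\eps^{-1}\|h\|_1,\qquad h\in H^1,\ \zeta\in\T.
\]
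We apply $T$ to the identity
\[
\widehat{WK_N}(N)\,z^Nh=\int_\T\zeta^N\,W_\zeta\,(K_N)_\zeta\,h,
\]
whose right-hand side is an $H^1$-valued integral in $\zeta$. By Lemma \ref{peak}(1) and Fubini's theorem,
\[
\tfrac16G(\eps N)\|T(z^Nh)\|\le\eps^{-1}\|K_N\|_1\|h\|_1=2\eps^{-1}\|h\|_1.
\]
The last assertion of the theorem follows because $(H^1)^*=BMOA$ and the annihilator of $z^NH^1$ consists of the polynomials of degree less than $N$. \qed

\subsection{Proof of Proposition \ref{convex}}
Let $\Psi_1(t):=\Psi(t)+\log(1+t)$ and $\varphi_1(x):=\Psi_1(e^x)$. Then $H^{\Psi_1}=H^\Psi$ and $\log(1+e^x)\le\varphi_*(x)\le\varphi_1(x)$. So $\varphi_*$ is positive, tends to $0$ at $-\infty$, and increases. For $a\ge0$, the function $e^{-a}\varphi_*(\cdot+a)$ is a convex minorant of $\varphi_1$, hence at most $\varphi_*$. Thus $\Psi_*$ is a subharmonic gauge, and $H^\Psi\subset H^{\Psi_*}$.

Let $\lambda$ be a multiplier from $H^\Psi$ to $\ell^q$. By \S\ref{spaces}, there is $\delta>0$ such that $\|\lambda\widehat g\|_{\ell^q}\le1$ whenever $g\in H^\Psi$ and $\int_\T\Psi_1(|g|)<\delta$. Let $f$ be a polynomial with $\int_\T\varphi_*(\log|f|)<\delta$. Choose a real step function $w\ge\log|f|$ with $\int_\T\varphi_*(w)<\delta$.

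Recall that $\varphi_*(x)$ is the infimum of $\sum\theta_l\varphi_1(x_l)$ over finite convex combinations $x=\sum\theta_lx_l$. Fix a nearly optimal combination for each value of $w$. Divide each arc on which $w$ is constant into $n$ equal arcs, and on each of these let $w_n$ take the values $x_l$ in the proportions $\theta_l$. Then $\int_\T\varphi_1(w_n)<\delta$, and $w_n\to w$ weak* in $L^\infty$. The outer functions $O_n$ with modulus $e^{w_n-w}$ and $O_n(0)>0$ thus tend to $1$ locally uniformly.

Since $|fO_n|\le e^{w_n}$, we have $\|\lambda\widehat{fO_n}\|_{\ell^q}\le1$, and Fatou's lemma gives $\|\lambda\widehat f\|_{\ell^q}\le1$. By the density of polynomials and Fatou's lemma again, this bound holds on a neighbourhood of $0$ in $H^{\Psi_*}$. \qed

\subsection{Proof of Corollary \ref{upper}}
For $x'\ge x\ge1$, the upper type gives
\[
e^{\gamma(x')-\gamma(x)}\gtrsim e^{(1-p)(x'-x)}\ge\big(\varphi(x')/\varphi(x)\big)^{1-p}.
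\]
By \eqref{F2}, there is therefore $\eta>0$ such that, for each $\eps>0$,
\[
G(au)\ge c_\eps a^\eta G(u),\qquad a\ge1,\ u\ge\eps.
\]
Fix $\theta\in(0,1)$ with $\eta':=\eta(1-\theta)-\theta>0$.

Consider an element of $\cA_\eps$ built from $\{t_j\}$. On $[2^l,2^{l+1})$ it is at most $\sum_{j\le l}t_jG(2^jt_j)$. Put $t_l':=\sum_{j\le l}2^{-\theta(l-j)}(t_j+\eps2^{-j})$. Then $\sum t_l'\lesssim\eps$, and
\[
t_l'G(2^lt_l')\ge c_\eps2^{\eta'(l-j)}t_jG(2^jt_j),\qquad j\le l.
\]
So our element is dominated by $C_\eps\sum_lt_l'G(2^lt_l')\chi_{[2^l,2^{l+1})}$. Since $\chi_{[2^l,2^{l+1})}\in\cB_l$, Proposition \ref{model} shows that $\lambda$ is a multiplier if, and only if, for some $\eps>0$,
\[
F(\eps):=\sup_{\sum t_j\le\eps}\sum_j\phi_j(t_j)<\infty,\qquad\text{where }\phi_j(t):=\mu_jt^qG(2^jt)^q.
\]
For $q\ge1$ we have $F(\eps)=\sup_j\phi_j(\eps)$, which gives condition (3) of Theorem \ref{big}.

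For any $q$, \eqref{closed} clearly implies $F(\eps)<\infty$. Conversely, suppose $F(2\eps)<\infty$. Take $M>F(2\eps)/\eps$, and let $t_j$ attain the maxima in \eqref{closed}, so that $\phi_j(t_j)\ge Mt_j$. If $\sum t_j>\eps$, some partial sum lies in $(\eps,2\eps]$, and then $F(2\eps)\ge M\eps$, a contradiction. Hence $\sum t_j\le\eps$, and the series in \eqref{closed} is at most $F(\eps)$. \qed

\subsection{Proof of Corollary \ref{log}}
By \eqref{growth}, $G(u)\approx\log^\beta(e+u)$. Consider the convex set
\[
\mathcal K:=\Big\{\sum_jt_jG(2^j)b_j:\ b_j\in\cB_j,\ t_j\ge0,\ \sum_jt_j\le1\Big\}.
\]
Let $\eps\le1$. Every element of $\cA_\eps$ is dominated by an element of $\mathcal K$. Replacing $t_j$ by $\eps(t_j+2^{-j/2})/5$ shows that the converse holds up to a constant $C_\eps$. So, for every exponent $q$, $\lambda$ is a multiplier to $\ell^q$ exactly when $|\lambda|\mathcal K$ is bounded in $\ell^q$.

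We now use Maurey's factorisation theorem \cite[Chapitre I]{M} in the following form: if a convex set of non-negative sequences is bounded in $\ell^q$, $0<q<1$, then there is a positive $w\in\ell^{q/(1-q)}$ such that $\sum_nx_n/w_n$ is bounded as $x$ ranges over the set. Applied to $|\lambda|\mathcal K$, it shows that $\lambda/w$ is a multiplier to $\ell^1$, and these multipliers are described by Theorem \ref{big}. The converse is H\"older's inequality. \qed

\end{document}
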